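\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bJ}{\mathbf J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
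\newcommand{\GL}{\mathrm{GL}}

\title{Scanning for embedded surfaces beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The scanning map compares the space of genus $g$ surfaces in a simply-connected manifold $M$ with a space of sections over $M$. Cantero and Randal-Williams showed that it is a homology isomorphism in degrees up to $(2g-2)/3$. We compute its rational relative homology in degrees up to $4g/5$, for surfaces with one boundary circle and $M$ of odd dimension at least $7$. The answer is the homology of a second space of sections. For closed surfaces and $\dim M\geq 9$ we find the optimal range in which scanning is a rational isomorphism, and prove injectivity in a further range.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact simply-connected smooth manifold of dimension $n$, and let $\E_g(M)$ be the space of closed connected oriented surfaces of genus $g$ in its interior. Let $\cS\to M$ be the bundle whose fibre at a point $q$ is the Thom space of the bundle $\gamma^\perp\to\Gr_2^+(T_qM)$ of normal spaces to oriented $2$-planes. Recording the germ of a surface near each point of $M$ gives the \emph{scanning map}
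\[\E_g(M)\longrightarrow\Gamma_c(\cS)_g\]
to the space of sections which are at infinity on $\partial M$ and have formal genus $g$. For $n\geq5$, Cantero and Randal-Williams \cite[Theorem 1.1]{CRW} proved that this map is a homology isomorphism in degrees $d\leq\frac13(2g-2)$. We are concerned with the degrees above this range. Homology has rational coefficients unless others are shown. The components of the source and the target are indexed by $H_2(M;\Z)$. We fix a class in this group and keep only the corresponding components.

The answer is most complete for surfaces with boundary. Suppose that $\partial M\neq\emptyset$, fix an unknotted circle $\delta$ in a ball in $\partial M$, and let $\E_{g,1}(M)$ be the space of genus $g$ surfaces in $M$ with boundary $\delta$, again in a fixed homology class. It has a scanning map to a component $\Gamma$ of the space of sections of $\cS$ with boundary values prescribed by $\delta$. The homotopy type of $\Gamma$ does not depend on $g$, and this map is a homology isomorphism in the same range \cite[Theorem 1.4]{CRW}.

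For a pointed simply-connected space $X$, let $\Gamma^X$ be the component containing $\Gamma$ of the analogous space of sections of the fibrewise smash product $\cS\wedge X_+$. Write $H_i(\Gamma^{S^2})^{(w)}$ for the subspace on which a degree $2$ self-map of $S^2$ acts by $2^w$.

\begin{theorem}\label{thm:main}
Let $n\geq7$ be odd, $\partial M\neq\emptyset$ and $g\geq40$. For $d\leq\frac45g$, the relative homology of the scanning map is
\[H_d(\Gamma,\E_{g,1}(M))\cong\bigoplus_{\substack{i\equiv d\bmod 2\\ 3i-4w\,\leq\,3d-2g-2}}H_i(\Gamma^{S^2})^{(w)}.\]
\end{theorem}

The sum is finite, as only terms with $i\geq2w$ are non-zero. Like the target of the scanning map, it can be computed by rational homotopy theory. For instance, if $M=D^n$ then $H_*(\Gamma^{S^2})$ is the polynomial algebra on the positive-degree part of a shifted free Lie algebra, described in Section \ref{ss:sections}.

For closed surfaces we deduce the following.

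\begin{theorem}\label{thm:closed}
Let $g\geq40$, and consider the map $H_d(\E_g(M))\to H_d(\Gamma_c(\cS)_g)$.
\begin{enumerate}[(i)]
\item If $n\geq9$, it is an isomorphism for $d\leq2\lfloor g/3\rfloor+1$, and it is not surjective for $d=2\lfloor g/3\rfloor+2$.
\item If $n\geq9$, it is injective for $d\leq\min\{\frac45g-1,\ \frac13(2g+n-6)\}$.
\item If $n\geq7$ is odd and $M$ has no homology in odd degrees, it is injective for all even $d\leq\frac45g-1$.
\end{enumerate}
\end{theorem}

Thus the range in (i) is optimal for every such $M$ and $g$. Part (iii) applies in particular to surfaces in $\mathbb R^n$.

\begin{remark}
These results are rational, and they do not cover $n=5,6$. For even $n$ we determine the groups of Theorem \ref{thm:main} only when $3d-2g\leq3n-15$, in \eqref{eq:dim}. For closed surfaces we have no complete formula. The slope $\frac45$ is inherited from \cite{GKRW2}, and we do not claim that it is optimal.
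\end{remark}

Theorem \ref{thm:main} is the combination of a stability theorem and a calculation of the limiting groups.

\subsection{Secondary stability}

Let $\Mod_{g,b}$ be the mapping class group of a surface of genus $g$ with $b$ boundary circles, and let $\lambda\in H_2(\Mod_{3,1})$ be a class on which $\kappa_1$ is non-zero. Galatius, Kupers and Randal-Williams \cite[Theorem A]{GKRW2} proved that multiplication by $\lambda$ makes the groups $H_d(\Mod_{g,1},\Mod_{g-1,1})$ periodic in a range of slope $\frac45$. For $n\geq7$ the class $\lambda$ lifts to $H_2(\E_{3,1}(D^n))$, and their theorem extends to embedded surfaces.

\begin{theorem}\label{thm:periodic}
Let $n\geq7$, $\partial M\neq\emptyset$ and $g\geq40$. For $5d\leq4g-4$ the map
\[\lambda\colon H_d(\E_{g,1}(M),\E_{g-1,1}(M))\longrightarrow H_{d+2}(\E_{g+3,1}(M),\E_{g+2,1}(M))\]
is an isomorphism.
\end{theorem}

The proof, in Section \ref{s:vanishing}, uses embedding calculus to express the homology of spaces of embeddings through algebraic representations of symplectic groups. This follows Kupers and Randal-Williams \cite{KRW}.

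\subsection{Secondary stable homology}

The problem of computing the limit along $\lambda$ is posed for mapping class groups in \cite{GKRW2}. In Section \ref{s:secondary} we solve it for surfaces in $M$, when $n\geq7$ is odd:
\begin{equation}\label{eq:limit}
\operatorname*{colim}_kH_{d+2k}(\E_{g+3k,1}(M),\E_{g+3k-1,1}(M))\cong\bigoplus_{3i-4w=3d-2g}H_i(\Gamma^{S^2})^{(w)}.
\end{equation}

\subsubsection{Remarks on the proof}
Let $H$ be the first homology of the surface. We introduce the coefficients $\Lambda^*(H\otimes V)$, for an auxiliary vector space $V$. The limiting groups then become $\GL(V)$-equivariant modules over $\Sym V$. Away from the origin of $\operatorname{Spec}\Sym V$, the duality $\Lambda^jH\cong\Lambda^{2g-j}H$ converts them into \emph{stable} homology groups, which are given by scanning. A geometric operation, the insertion of a handle at a marked point, shows that nothing further is supported at the origin.

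The use of local cohomology for equivariant $\Sym V$-modules is modelled on the work of Sam and Snowden \cite{SS}. The duality is the Fourier transform on the Jacobian. The associated $\mathfrak{sl}_2$-action was used to produce tautological relations by Polishchuk \cite{P} and Yin \cite{Y}, and the idea of obtaining relations from the finite rank of $H$ is also central to Morita \cite{Mo2}. The relations we use for Theorem \ref{thm:closed} are versions of the Faber--Zagier relations \cite{F,PP} with a background space. See \cite{DT} for a comparison of the latter with relations from the Jacobian.

\section{Surfaces with a map to a background space}

\subsection{Scanning}

Let $\E^X_{g,1}(M)$ be the space of surfaces in $\E_{g,1}(M)$ equipped with a map to $X$ which is constant on the boundary and nullhomotopic relative to it. We need the following extension of \cite[Theorem 1.4]{CRW}. Homological stability for subsurfaces with more general tangential structures is due to Kastenholz \cite{K}.

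\begin{proposition}\label{prop:scan}
If $n\geq5$ and $X$ is simply-connected, then scanning induces an isomorphism $\operatorname{colim}_gH_*(\E^X_{g,1}(M))\cong H_*(\Gamma^X)$.
\end{proposition}

\begin{proof}
By passing to finite subcomplexes and thickening them, we may assume that $X$ is a manifold. The proof in \cite{CRW} then applies with three changes.

First, pull back the resolutions of \cite[Sections 5 and 8]{CRW} along the map which forgets the map to $X$. Their connectivity is unchanged. The spaces $A_i$ and $B_i$ over which their $i$-simplices fibre are multiplied by $(\Omega X)^{i+1}$ and $X^{i+1}$, so they remain path connected.

Second, since $X$ is simply-connected, any gluing map differs by gluing invertible cylinders from one whose cobordism has the constant map to $X$. Hence the cobordisms and isotopies of \cite[Section 7]{CRW} can be used with constant maps. In \cite[Section 6]{CRW} the path components now form a torsor for $H_2(M\times X;\Z)$. So the stability theorem \cite[Theorem 1.3]{CRW} holds with maps to $X$.

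Third, the other inputs to \cite[Section 9]{CRW} are results of \cite{GRW,RW}, which hold for all tangential structures, and the surgery of \cite[Section 10]{CRW}. That surgery takes place in a contractible region $T$ meeting the surface in two discs to be joined. Add to each surgery datum a map $T\to X$ extending the given map on these discs. It exists as $X$ is connected, and it can be chosen continuously for nearby surfaces. The new pieces of surface receive its restriction, and the pieces moved by isotopy carry their maps along.
\end{proof}

Let $\pi\colon E\to B$ be a bundle of closed oriented surfaces with vertical Euler class $e$ and a map $E\to Y$, where $Y$ is simply-connected and of finite type. For $\beta\in H^*(Y)[e]$ put $\kappa_\beta=\pi_!\beta$. For surfaces with boundary we first cap off by a disc. On spaces of embedded surfaces these classes are pulled back along the scanning map. Indeed, on a space of sections one defines $\kappa_\beta$ by pulling back $u\beta$ along the evaluation map and integrating over $M$, where $u$ is the Thom class of $\gamma^\perp$.

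Let $\cM^Y_{g,1}$ be a component of the moduli space of abstract surfaces with a map to $Y$. By Cohen and Madsen \cite{CM}, its stable cohomology is the free graded-commutative algebra $\cK(Y)$ on the $\kappa_\beta$ with $|\beta|\geq3$. Here and below $\beta$ runs over the elements $\alpha e^k$, with $\alpha$ in a homogeneous basis of $H^*(Y)$.

\subsection{Contraction on the Jacobian}\label{ss:jacobian}

Suppose that $E\to B$ has genus $g$ and a section $o$. Let $J\to B$ be the bundle of degree zero pointed maps from the fibres to $\CP$. Up to homotopy it is a bundle of tori. Multiplication by $2$ splits its Serre spectral sequence, so
\[H^*(J)=\bigoplus_sH^{*-s}(B;\Lambda^sH),\]
and likewise after any base change. We call $s$ the \emph{weight}. The tautological class $x\in H^2(E\times_BJ)$ has weight one and vanishes along $o$. Contraction with the intersection form is an operator $\cD$ which lowers degree and weight by two, and $\cD^{g+1}=0$.

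Let $\cB(Y)$ be the free graded-commutative algebra on variables
\[a_\beta\ \ (|\beta|\geq2)\ \text{ of degree }3|\beta|-4,\qquad b_\beta\ \ (|\beta|\geq3)\ \text{ of degree }3|\beta|-6.\]
Put $a=\sum a_\beta\beta$, $b=\sum b_\beta\beta$ and $W=\frac13x^3+ax+b$, and define
\[\omega=e\log\Big[\exp\big(\tfrac e2\partial_x^2\big)\exp(W/e)\Big]_{x=0}.\]
We map $H^*(Y)[e]\otimes\cK(Y)$ to $H^*(B)$ by using $o^*$ on the first factor.

\begin{lemma}\label{lem:heat}
We have $\omega=\sum_{|\beta|\geq3}\omega_\beta\beta$ with $\omega_\beta\in\cB(Y)$. Let $r\in\cK(Y)^d$ be the degree $d$ part of the coefficient in $\exp\kappa_\omega$ of a monomial of degree $\mu$, and let $2j=3d-\mu$. Then the coefficient of this monomial in
\[\tfrac1{j!}\cD^j\big(\text{weight $2j$ part of }\exp\kappa_W\big)\]
is the image of an element $\tilde r\in H^*(Y)[e]\otimes\cK(Y)$ which is congruent to $1\otimes r$ modulo the positive-degree part of $H^*(Y)[e]$. In particular, $\tilde r$ vanishes in $H^*(B)$ if $\mu\leq3d-2g-2$.
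\end{lemma}

\begin{proof}
With a suitable sign for $\cD$, on $E\times_BE$ we have
\[\cD(x_1x_2)=[\Delta]-[o]_1-[o]_2+o^*e.\]
Indeed both sides vanish on $o\times E$ and $E\times o$, classes of degree two with this property are determined by their restriction to a fibre, and there the formula is the K\"unneth decomposition of the diagonal.

The operator $\cD$ commutes with fibre integration along $E$, and acts on a product of weight one classes as the sum over all pairs. Consider the span of the monomials $f=x^i\beta$ of degree at least $3$ other than $x^2$. It is closed under $(f,f')\mapsto f_xf'_x$ and $f\mapsto ef_{xx}$, and $f_x$ and $f_{xx}$ have no constant term. So for even $f$ in this span, modulo positive-degree classes pulled back along $o$,
\[\cD\exp\kappa_f=\tfrac12\kappa_{f_x^2+ef_{xx}}\exp\kappa_f.\]
Hence $\exp(t\cD)\exp\kappa_W=\exp\kappa_{W_t}$ modulo the same classes, where $W_0=W$ and $\partial_tW_t=\frac12((\partial_xW_t)^2+e\,\partial_x^2W_t)$. This is the heat equation for $\exp(W_t/e)$, so $W_1|_{x=0}=\omega$. Finally, for each term of $\kappa_W$ the quantity $3(\text{degree})-4(\text{weight})$ is the degree of its coefficient in $\cB(Y)$. This gives $2j=3d-\mu$.
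\end{proof}

Expanding the exponentials, to first order in $a$ and $b$ we find
\begin{equation}\label{eq:omega}
\omega=e\log Z+b+\rho a+\cdots,\qquad Z=\sum_k\frac{(6k)!}{(3k)!(2k)!}\Big(\frac e{72}\Big)^k,\qquad\rho=e+\frac{6e^2Z'}{Z}.
\end{equation}
If $b=0$ and $a$ is a multiple of a class of degree two, then the degree four part of $\omega$ is exactly
\begin{equation}\label{eq:low}
\tfrac12a^2+ae+\tfrac56e^2.
\end{equation}

\section{Vanishing lines}\label{s:vanishing}

In this section $n\geq7$ and $\partial M\neq\emptyset$. We prove Theorem \ref{thm:periodic}, together with an estimate which is uniform in the coefficients.

\subsection{Algebras and modules}

Let $V$ be a rational vector space of dimension $r$. Place $H\otimes V$ in homological degree one and weight one, and set
\[\bE_V=\bigoplus_{g\geq0}C_*\big(\E_{g,1}(M);\Lambda^*(H\otimes V)\big).\]
By Section \ref{ss:jacobian}, its homology is that of the spaces $\E^{K(V,2)}_{g,1}(M)$. It is graded by genus $g$, total degree $d$ and weight $s$, and we put
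\[\nu=3d-2g-2s.\]
We write $\bA_V$ for this complex when $M=D^n$, and $\bJ_V$ when $\E_{g,1}(M)$ is replaced by $B\Mod_{g,1}$. We omit $V$ if it is zero.

Boundary connected sum makes $\bA_V\to\bJ_V$ a map of $E_2$-algebras and $\bE_V$ a right $\bA_V$-module. Modules over an $E_2$-algebra form a monoidal category, so a homology class $f$ of the algebra acts on them by module maps. We write $/f$ and $[f^{-1}]$ for the cone and the telescope. Let $\sigma$ be the class of a point in genus one. Then $\bE/\sigma$ computes the homology of the pairs $(\E_{g,1}(M),\E_{g-1,1}(M))$.

\begin{lemma}\label{lem:J}
The homology of $\bJ_V/\sigma$ vanishes for $\nu<-1$. The homology of $\bJ_V/(\sigma,\lambda)$ vanishes for $5d<4g$.
\end{lemma}

\begin{proof}
The $E_1$-splitting complex of a surface of genus $g$ is $(g-3)$-connected \cite[Theorem 3.4]{GKRW2}. The functor $\Lambda^*(H\otimes V)$ takes boundary connected sums to tensor products. So the bar construction of $\bJ_V$ computes the equivariant homology of the double suspension of the splitting complex with these coefficients, and it vanishes for $d-s<g$. By \cite[Section 14 and Theorem 11.21]{GKRW1}, $\bJ_V$ has a minimal $E_2$-cell structure, whose cells satisfy $g\geq1$ and $d-s\geq g-1$.

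These cells have $\nu\geq g+s-3$. Since $H_0(\Mod_{1,1};H)=0$ and $H_1(\Mod_{2,1})=0$, the only cell with $\nu<0$ is $\sigma$, which has $\nu=-2$. The skeletal spectral sequence of $\bJ_V/\sigma$ starts from the free Gerstenhaber algebra on the cells, modulo $\sigma$. A bracket adds $3$ to $\nu$. So the only remaining multiplicative generator with $\nu<0$ is $[\sigma,\sigma]$, which has $\nu=-1$ and square zero. This proves the first claim.

For $V=0$ the second claim is \cite[Theorem A]{GKRW2}. In general the cells of $\bJ$ have $d\geq g-1$, and the relative cells of $\bJ\to\bJ_V$ have $s\geq1$ and hence $d\geq g$. By the comparison of algebra and module cells \cite[Section 15]{GKRW1}, $\bJ_V$ is therefore built from free $\bJ$-modules on generators with $d\geq g$. The claim follows.
\end{proof}

\subsection{Coefficient systems}

Consider sequences $F(g)\to F(g+1)\to\cdots$ of representations of the groups $\pi_1\E_{g,1}(M)$. For a partition $\alpha$, let $H_{[\alpha]}$ be the sequence of irreducible symplectic representations formed by the traceless tensors of shape $\alpha$. For $N\geq q$, let $\cA(q,N)$ be the class of sequences whose restriction to $g\geq N$ has a finite filtration with quotients $H_{[\alpha]}$, $|\alpha|\leq q$.

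On $g\geq N$, a map between two such $H_{[\alpha]}$ is zero or an isomorphism. Hence $\cA(q,N)$ is closed under kernels, cokernels and extensions. Filtering by the number of non-zero contractions shows that $H^{\otimes q}\in\cA(q,q)$, and that its quotient by the traceless tensors is in $\cA(q-2,q)$.

Say that a graded sequence $F_*$ has \emph{type $c$} if $F_i=0$ for $i<0$ and $F_i\in\cA(i,i+c)$ otherwise. This property is preserved by tensor products, summands and upward shifts. If a page of a convergent spectral sequence has type $c$, then the abutment has type $c+1$. To see this, fix $i$ and restrict to $g\geq i+1+c$. By induction on the page, the cycles in total degrees $\leq i+1$ and the boundaries in total degrees $\leq i$ all lie in $\cA(i+1,i+1+c)$. Those of degree $i$ have only constituents with $|\alpha|\leq i$.

Let $\Emb$ and $\Map$ be the chosen components of the spaces of embeddings and of maps $\Sigma_{g,1}\to M$, fixed near the boundary.

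\begin{proposition}\label{prop:emb}
The homotopy fibre of $\Emb\to\Map$ is $(n-6)$-connected. Both $H_*(\Emb)$ and $H_{*+n-4}(\Map,\Emb)$ have type $4$. If $M=D^n$, then $H_1(\Emb)=H_2(\Emb)=0$.
\end{proposition}

\begin{proof}
The Taylor tower of $\Emb$ converges \cite{GK,GW}. By \cite[Sections 9 and 10]{W}, its $k$-th layer for $k\geq2$ is a space of compactly supported sections over the space of unordered configurations of $k$ points in $\Sigma_{g,1}$. The fibre is the total homotopy fibre of the cube of configuration spaces of $M$, which is $(k-1)(n-2)$-connected. Stabilisation acts by extension of sections.

Let $C_k$ be the ordered configuration space of $\Sigma_{g,1}$. Ordered configuration spaces of $M$ are simply-connected, so the homotopy groups $\pi_j$ of the fibre form a canonically trivial local system on $C_k$. By Poincar\'e duality, the rational homotopy groups of the layer are computed by a spectral sequence starting from
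\[(H_p(C_k)\otimes\pi_j)_{S_k},\quad\text{in degree }p+j-2k\geq p+(k-1)(n-4)-1\geq p+n-5.\]
The fibre of the map from immersions to $\Map$ has a similar description, with $k=1$ and the $(n-3)$-connected fibre $V_2(\mathbb R^n)$. These estimates hold integrally, so the homotopy fibre $\Phi$ of $\Emb\to\Map$ is $(n-6)$-connected. For $M=D^7$ the only term of degree two comes from $\pi_6(S^6)$, on which $S_2$ acts by $-1$. This proves the first and last claims.

The Leray spectral sequence of $C_k\subset\Sigma_{g,1}^k$ starts from sums of copies of $H^{\otimes i}$ in total degrees $\geq i$ \cite{T}. So $H_*(C_k)$ has type $1$. After a downward shift by $n-5$, the rational homotopy groups of the layers therefore have type $2$, and those of $\Phi$ have type $3$. Rationally, $\pi_i\Map$ is an extension of $H\otimes\pi_{i+1}M$ by $\pi_{i+2}M$.

The group $\pi_1\Emb=\pi_1\Map$ acts trivially on the initial terms above, so all these spaces are nilpotent. The word length filtration on a relative Sullivan model gives natural spectral sequences
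\begin{align*}
\Sym(\pi_*\Map)\otimes\Sym(\pi_*\Phi)&\Longrightarrow H_*(\Emb),\\
\Sym(\pi_*\Map)\otimes\Sym^{\geq1}(\pi_*\Phi)&\Longrightarrow H_{*+1}(\Map,\Emb).
\end{align*}
The second claim follows.
\end{proof}

\begin{proposition}\label{prop:vanish}
Let $g\geq40$.
\begin{enumerate}[(i)]
\item The homology of $\bE_V/\sigma$ vanishes for $\nu<-1$.
\item The homology of $\bE_V/(\sigma,\lambda)$ vanishes for $5d<4g$.
\item The map $(\E_{g,1}(M),\E_{g-1,1}(M))\to(\cM^M_{g,1},\cM^M_{g-1,1})$ has no relative homology in degrees $d\leq\frac45g+1$ with $3d-2g\leq3n-14$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F\in\cA(q,N)$ be a coefficient system for the mapping class groups, and let $\bJ^F_V$ be obtained from $\bJ_V$ by tensoring the coefficients with $F$. We claim that for $g\geq N+4$ the homology of $\bJ_V^F/\sigma$ vanishes for $\nu<-1-2q$, and that of $\bJ^F_V/(\sigma,\lambda)$ vanishes for $5(d+q)<4g$.

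These groups involve $F$ only in genus $\geq g-4$, and they have long exact sequences in $F$. For $F=H^{\otimes q}$, the complex $\bJ_V^F$ is a summand of $\bJ_{V\oplus\Q^q}$ shifted down by $q$, so the claim follows from Lemma \ref{lem:J}. For the traceless tensors it follows by induction on $q$, because the quotient of $H^{\otimes q}$ by them is in $\cA(q-2,N)$. The general case follows by taking summands and extensions.

The fibration $\Emb\to\E_{g,1}(M)\to B\Mod_{g,1}$ filters $\bE_V$ by $\bA$-modules. The $q$-th quotient is $\bJ_V^{H_q(\Emb)}$ shifted up by $q$, and $\bA$ acts on it through $\bJ$. In (i) and (ii) only quotients with $q<\frac45g$ contribute, and these satisfy $g\geq q+8$. So the claim applies with $N=q+4$, and proves (i) and (ii). For (iii), use the coefficients $H_{i+n-4}(\Map,\Emb)\in\cA(i,i+4)$. They contribute only when $3d-2g\geq3(i+n-4)-2i-1\geq3n-13$.
\end{proof}

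Theorem \ref{thm:periodic} is part (ii) for $V=0$, applied in genus $g+3$ and degrees $d+2$ and $d+3$.

\section{Secondary stable homology}\label{s:secondary}

In this section $n\geq7$ is odd. We first collect some facts on spaces of sections. We then compute the limiting groups up to torsion, and finally show that there is no torsion.

\subsection{Spaces of sections in odd dimensions}\label{ss:sections}

Here $X$ and $X'$ denote rationalised products of copies of $S^2$, $K(\Z,2)$ and $K(\Z,4)$. Their cohomology rings are Sullivan models for them.

\begin{lemma}\label{lem:linear}
A unital isomorphism of graded vector spaces $H^*(X')\to H^*(X)$ induces a ring isomorphism $H^*(\Gamma^{X'})\to H^*(\Gamma^X)$. This is functorial, it respects the classes $\kappa_\beta$, and for ring isomorphisms it is induced by the corresponding map $X\to X'$.
\end{lemma}

\begin{proof}
The bundle $\gamma^\perp$ over $G=\Gr_2^+(TM)$ has odd rank. So a Thom form $u$ has square zero, and the fibrewise compactification $S^{\gamma^\perp}\to G$ is modelled by $\Omega(G)\otimes\Lambda(u)$. The total space of $\cS\wedge X_+$ is the pushout of $M\leftarrow G\times X\to S^{\gamma^\perp}\times X$. It is therefore modelled by
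\[\Omega(M)\oplus\big(u\,\Omega(G)\otimes H^*(X)\big),\]
where the second summand has zero multiplication. This model does not involve the product on $H^*(X)$. The rational homotopy type of a component of a space of sections depends only on the fibrewise rationalisation \cite{Mol}, and the lemma follows.
\end{proof}

In particular the fibre of $\cS\wedge X_+$ is rationally a wedge of odd spheres, so its homotopy groups form a free Lie algebra. Hence $\pi_*(\Gamma^X)\otimes\Q$ is, up to filtration, a subquotient of the span of symbols
\begin{equation}\label{eq:words}
\beta[\xi_1,\dots,\xi_k]\quad\text{of degree}\quad|\beta|+(k-1)(n-3)-2+\textstyle\sum_j|\xi_j|>0.
\end{equation}
Here the bracket is a Lie word, $\xi_j\in H_*(X)$, and $\beta\in H_*(M\times\Gr_2^+(\mathbb R^n)^k)$, so $|\beta|\neq1$. The homology of $\Gamma^X$ is in turn a subquotient of the free graded-commutative algebra on these symbols. If $M=D^n$, then $\Gamma^X$ is an $n$-fold loop space and the two are equal. For $X=S^2$ we see that $H_i(\Gamma^{S^2})^{(w)}=0$ unless $i\geq2w$.

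Let $\xi$ range over some set of monomials in $H^{>2}(X)$. The symbols with $k=1$ give primitive classes $y_\xi$ in the stable homology for $D^n$, dual to the $\kappa_\xi$. For any $M$, multiplication by $y_\xi$ is dual to a derivation $\partial_\xi$ of $H^*(\Gamma^X)$. These derivations commute and satisfy $\partial_\xi\kappa_{\xi'}=\delta_{\xi\xi'}$. So
\begin{equation}\label{eq:free}
H^*(\Gamma^X)=\Q[\kappa_\xi]\otimes\textstyle\bigcap_\xi\ker\partial_\xi,
\end{equation}
and $H_*(\Gamma^X)$ is free over $\Q[y_\xi]$.

Now take $X_0=S^2\times K(V,4)$, and let $z$ generate $H^2(S^2)$. Let $Q(V)$ be the graded dual of
\[H^*(\Gamma^{X_0})/(\kappa_c,\kappa_{zc}:c\in V^*).\]
It is a polynomial functor of $V$, and $Q(0)=H_*(\Gamma^{S^2})$. Give a class of degree $i$, $S^2$-weight $w$ and polynomial degree $s$ the grading $\nu=3i-4w-8s$. For a partition $\alpha$, let $\ell(\alpha)$ be its number of rows and $\ell_2(\alpha)$ its number of rows of length at least two.

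\begin{lemma}\label{lem:rows}
Each $Q_\nu(V)$ is finite-dimensional, and is zero for $\nu<0$. If it contains the Schur functor $S_\alpha V$, then $\ell(\alpha)\leq\frac14\nu+\ell_2(\alpha)$.
\end{lemma}

\begin{proof}
By \eqref{eq:free}, $Q(V)$ is the homology of the fibre of the map $\Gamma^{X_0}\to K(V,2)\times K(V,4)$ classifying the $\kappa_c$ and $\kappa_{zc}$, and this map is onto on rational homotopy groups. So $Q(V)$ is a subquotient of the free algebra on the symbols \eqref{eq:words}, with those having $k=s=1$ and $|\beta|=0$ omitted. A symbol has
\[\nu=3|\beta|+3(k-1)(n-3)-6+2w+4s,\]
which is positive for all remaining symbols. If $k\geq2$ then $\nu\geq4s$. If $k=1$ and $s>0$, the symbols span copies of $\Sym^sV$, and $\nu\geq4$ except for one copy of $\Sym^2V$. So apart from this copy, each generator has at most $\nu/4$ rows. All constituents of $\Sym(\Sym^2V)$ have rows of even length. The claim now follows from the Littlewood--Richardson rule.
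\end{proof}

\subsection{The Fourier transform}

The class $\sigma$ acts nullhomotopically on $\bA/\sigma$, because the obstructions lie in the homology of $\bA/\sigma$ in bidegrees $(g,d)=(1,0)$ and $(2,1)$, which vanishes. Define
\[\cP(V)=H_*(\bE_V[\lambda^{-1}]/\sigma)\big/(\lambda-1).\]
This is graded by $\nu$ and $s$, and $\cP_{3d-2g}(0)$ is the left side of \eqref{eq:limit}. By Propositions \ref{prop:emb} and \ref{prop:vanish}, it is finite-dimensional in each bidegree and vanishes for $\nu<-1$.

Two further families of classes in $H_*(\bA_V)$ have $\nu=0$. The invariant class in $H_0(\Mod_{1,1};H\otimes H)$ gives classes $\sigma_{vv'}$, symmetric in $v,v'\in V$. By Morita \cite{Mo1}, $H_1(\Mod_{2,1};H)$ is one-dimensional and is detected by the Euler class of the universal surface. A generator $m$ gives classes $m_v$. All these lift uniquely from $\bJ_V$ to $\bA_V$ by Proposition \ref{prop:emb}. The $m_v$ make each $\cP_\nu(V)$ an equivariant $\Sym V$-module. Let $\fa$ be the ideal generated by the $\sigma_{vv'}$.

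By the second fundamental theorem of invariant theory, the only invariant forms on $H^{\otimes2k}$ in genus $k$ which vanish in genus $k-1$ are the multiples of the volume form. It follows that
\begin{equation}\label{eq:veronese}
\text{modulo $\sigma$, the $\sigma_{vv'}$ generate the ring }\textstyle\bigoplus_k\Sym^{2k}V.
\end{equation}
In particular, their $k$-fold products are linear combinations of the powers $\sigma_{vv}^k$.

\begin{proposition}\label{prop:generic}
For $r\geq3$ there is an equivariant map of $\Sym V$-modules
\[\eta\colon\cP_\nu(V)\longrightarrow\Sym V\otimes Q_\nu(V)\]
whose kernel and cokernel are $\fa$-power torsion. Here $\sigma_{vv'}$ acts on the target by a fixed non-zero multiple of $vv'$, and $\eta$ respects this action.
\end{proposition}

\begin{proof}
Write $V=\Q p\oplus V'$. Let $x,c_1,\dots,c_{r-1}$ be the basis of $V^*$ dual to $p$ and a basis $v_1,\dots,v_{r-1}$ of $V'$.

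\emph{Step 1: inverting $\sigma_{pp}$.} Multiplication by the symplectic element and contraction generate an action of $\mathrm{SL}_2$ on $\Lambda^*(H\otimes p)$. It commutes with the symplectic group and is compatible with orthogonal sums. Its Weyl element $\cF$ takes $\Lambda^j$ to $\Lambda^{2g-j}$. So $\cF$ is an automorphism of the ring $H_*(\bA_V)$ and of the module $H_*(\bE_V)$, and it exchanges $\sigma$ and $\sigma_{pp}$ up to non-zero scalars. By Proposition \ref{prop:scan} it gives
\[H_*(\bE_V)[\sigma_{pp}^{-1}]\cong\Q[\sigma^{\pm1}]\otimes H_*(\Gamma^{K(V,2)}).\]
On the right, $\sigma$ has become a non-zero multiple of $\sigma y_{x^2}$, which is a non-zero-divisor by \eqref{eq:free}. Hence
\begin{equation}\label{eq:chart}
H_*(\bE_V/\sigma)[\sigma_{pp}^{-1}]\cong\Q[\sigma^{\pm1}]\otimes H_*(\Gamma^{K(V,2)})/y_{x^2}.
\end{equation}
Transport the grading $\nu$ to the right side. There $\sigma$ has $\nu=0$, and a class of degree $i$, weight $w$ in $x$ and weight $s'$ in the $c_j$ has $\nu=3i-4w-2s'$.

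\emph{Step 2: the classes with $\nu=0$.} For $M=D^n$, \eqref{eq:words} shows that the part of \eqref{eq:chart} with $\nu=0$ is $\Q[\sigma^{\pm1},y_{x^3},y_{xc_j}]$. Comparing weights, $\cF$ takes $\lambda$, $m_{v_j}$ and $\sigma_{v_jv_j}$ to multiples of
\[\sigma^3y_{x^3}^2,\qquad\sigma^2y_{x^3}y_{xc_j},\qquad\sigma y_{xc_j}^2.\]
For a class $f$ of genus $g$ not involving $p$, we have $\langle\xi,\cF f\rangle=\pm\langle\cD^g\xi/g!,f\rangle$. By Lemma \ref{lem:heat} and \eqref{eq:low}, the three coefficients are non-zero multiples of $\kappa_{e^2}(\lambda)$, $\kappa_{c_je}(m_{v_j})$ and $\kappa_{c_j^2}(\sigma_{v_jv_j})$. So they are non-zero.

Thus there is a constant $\epsilon\neq0$ such that $m_v^2-\epsilon\lambda\sigma_{vv}$ is killed modulo $\sigma$ by a power of $\sigma_{pp}$. By equivariance this holds whenever $v$ and $p$ are independent, and by linearity in $v^2\in\Sym^2V$ it then holds for all $v$. So $m_vm_{v'}=\epsilon\sigma_{vv'}$ on $\cP(V)$ modulo its $\fa$-power torsion.

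This quotient of $\cP_\nu(V)$ defines an equivariant sheaf on the homogeneous space $V^*\setminus0$. The sheaf is determined by its fibre at $x$, as a representation of the stabiliser $P$ of $x$. The fibre is obtained by setting $m_p=\lambda=1$ and $m_{v_j}=0$. In \eqref{eq:chart}, this sets $\sigma$ and $y_{x^3}$ equal to non-zero constants and sets $y_{xc_j}=0$. So the dual of the fibre is $\exp(t\kappa_{x^3})C_\nu$ for some $t\neq0$, where $C$ is the common kernel of $\partial_{x^2}$, $\partial_{x^3}$ and the $\partial_{xc_j}$. By \eqref{eq:free},
\[C\cong H^*(\Gamma^{K(V,2)})/(\kappa_{x^2},\kappa_{x^3},\kappa_{xc_j}).\]

\emph{Step 3: the action of $P$.} The subgroup $\GL(V')$ commutes with $\cF$. The remaining generators of the Lie algebra of $P$ are the maps $p\mapsto v_j$. After conjugating by $\cF$ and dualising, they act up to sign by the contraction $\cD_j$ of an $x$-factor $H$ with a $c_j$-factor $H$. By the Leibniz rule,
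\[\cD_j\big(\exp(t\kappa_{x^3})\xi\big)=\exp(t\kappa_{x^3})\,(\cD_j\xi\pm3t\,\theta_j\xi).\]
Here $\theta_j$ is the derivation which contracts a $c_j$-factor $H$ with the class $[x^2]\in H^3(\E^{\CP}_{g,1}(M);H)$, the component of $x^2$ along the first cohomology of the surface. The operator $\theta_j$ preserves $w+2s'$, and $\cD_j$ lowers it by $3$. So $w+2s'$ filters the fibre by $P$-submodules, and on the associated graded the generators act by a fixed non-zero multiple of $\theta_j$. We may rescale $V'$ to remove this multiple.

Let $X_1=\CP\times K(V',4)$, so that the $c_j$ now have degree four. The bundle $\E_{g,1}^{X_1}(M)\to\E_{g,1}^{\CP}(M)$ has fibre $K(H\otimes V',3)\times K(V',2)$. Hence, up to regrading,
\[H^*(\Gamma^{X_1})=H^*(\Gamma^{K(V,2)})[\kappa_{c_1},\dots,\kappa_{c_{r-1}}].\]
The automorphism $c_j\mapsto c_j+x^2$ of $X_1$ translates the fibres of this bundle by $([x^2],\kappa_{x^2})$. It therefore acts as $\exp\theta_j$ on
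\[C\cong H^*(\Gamma^{X_1})/(\kappa_{x^2},\kappa_{c_j},\kappa_{x^3},\kappa_{xc_j}).\]

Write $H^*(X_0)=\Q[z,c_0,c_1,\dots,c_{r-1}]/(z^2)$, with $c_0$ dual to $p$. The linear isomorphism $H^*(X_0)\to H^*(X_1)$ which sends $c_0^iz^k$ to $x^{2i+k}$, and is linear over the other $c_j$, commutes with $P$. By Lemma \ref{lem:linear} it identifies $C_\nu$ with the dual of $Q_\nu(V)$. The grading $w+2s'$ corresponds to $w+2s$, which $\GL(V)$ preserves.

So the fibre has a filtration whose quotients are restrictions of representations of $\GL(V)$, with sum $Q_\nu(V)$. The sheaf is thus an iterated extension of the corresponding trivial bundles. For $r\geq3$ we have $H^0(V^*\setminus0,\mathcal O)=\Sym V$ and $H^1(V^*\setminus0,\mathcal O)=0$. Hence its module of global sections is $\Sym V\otimes Q_\nu(V)$, and we let $\eta$ be the map to this module.
\end{proof}

\subsection{Inserting a handle}

Let $\bE_V^\bullet$ be the version of $\bE_V$ for surfaces with a marked point. Let $\bE^\circ_V$ be the version for surfaces with an oriented chart $(D^n,D^2)$ around the marked point. We use the same notation for $\bA$. There are maps
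\[\bE^\bullet_V\xleftarrow{\ \pi\ }\bE_V^\circ\xrightarrow{\ h\ }\bE_V.\]
The map $\pi$ forgets the chart. The map $h$ replaces the disc in the chart by a fixed one-holed torus and includes the old $H$ into the new one.

The fibre of the forgetful map $\bE_V^\bullet\to\bE_V$ is $\bE_V$ with coefficients tensored by $H$ in degree one. This is the summand of $\bE_{V\oplus\Q v}$ of weight one in a new variable $v$. In this way we regard $m_v$ and $\sigma_{vv'}$ as classes of $\bA^\bullet_{\Q v'}$.

\begin{lemma}\label{lem:handle}
Modulo $\sigma$, the classes $m_v$ and $\sigma_{vv'}$ have lifts along $\pi$ whose images under $h$ are non-zero multiples of $\lambda$ and $m_{v'}$, respectively.
\end{lemma}

\begin{proof}
Both $\Emb(\Sigma_{g,1},D^n)$ and $\mathrm{SO}(n-2)$ have no homology in degrees one and two. So it suffices to work with mapping class groups. We use that $H_2(\Mod_{2,1})=0$, that capping gives $H_1(\Mod_{2,2};\Z)\cong H_1(\Mod_{2,1};\Z)=\Z/10$, generated by a non-separating twist \cite{Ko}, and that $H_2(\Mod_{3,1},\Mod_{2,1};\Z)\cong\Z$ \cite[Theorem B]{GKRW2}.

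Let $\tau$ be the twist around the chart. It vanishes in $H_1(\Mod_{2,2};\Z)$, so it is the boundary of a class $f\in H_2(\Mod_{2,2},\langle\tau\rangle;\Z)$. The Euler class takes the value $\pm1$ on $\pi(f)$, so $\pi(f)$ is a non-zero multiple of $m$. The boundary of $h(f)\in H_2(\Mod_{3,1},\Mod_{2,1};\Z)$ is the twist around a one-holed torus. This is a product of twelve non-separating twists, so it is non-zero in $\Z/10$. Hence $h(f)$ has infinite order, and rationally it is a non-zero multiple of $\lambda$.

Let $a$ and $b$ be the standard curves on a torus. Up to a scalar, $\sigma_{vv'}$ is represented by the point-push along $a$, tensored with $[b]$. The point-push lifts to the product of opposite twists on two copies of $a$, one on each side of the chart. Under $h$ this becomes a bounding pair map of genus one, which changes the winding number of $b$ by $\pm2$ \cite{J}. Change of winding number is a crossed homomorphism, so the resulting class in $H_1(\Mod_{2,1};H)$ is non-zero.
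\end{proof}

\begin{proposition}\label{prop:iso}
The map $\eta$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $T_\nu$ and $T'_\nu$ be the kernel and cokernel of $\eta$. A map to a free module with torsion kernel and cokernel is unique up to isomorphism. So $\eta$ is compatible with passing to the weight spaces of a coordinate subspace, and $T_\nu$ and $T'_\nu$ are polynomial functors of $V$. They vanish for $\nu<-1$.

Suppose that they do not all vanish. Let $\nu$ be least with $T_\nu\oplus T'_{\nu+3}\neq0$, and choose a Schur functor $S_\alpha$ in this sum. Call a $\GL(V)$-module \emph{negligible} if it has no subquotient $S_\alpha V$.

\emph{Step 1: local cohomology.} For a finite set $I$ of new variables, a superscript $I$ denotes the summand for $V\oplus\Q^I$ of weight one in each new variable. Let $L$ be the tensor product over $\bA_V$ of $\bA_V[\lambda^{-1}]/\sigma$ with the fibres of the maps $\bA_V\to\bA_V[f^{-1}]$, where $f$ runs over a basis of the span of the $\sigma_{vv'}$. Put
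\[N^I=H_*(\bE^I_V\otimes_{\bA_V}L)/(\lambda-1).\]
The local cohomology spectral sequence \cite{GM} takes the form
\[H^i_\fa(\cP^I_{\nu'+3i})\Longrightarrow N^I_{\nu'}.\]
From this page on it does not depend on the basis, so it is $\GL(V)$-equivariant. By Proposition \ref{prop:generic}, its only non-zero terms are $T^I_{\nu'}$ for $i=0$, $T'^I_{\nu'+3}$ for $i=1$, and
\[(\det V)^{-1}\otimes\Sym V^*\otimes\big(\Sym(\Q^I)\otimes Q_{\nu'+3r}(V\oplus\Q^I)\big)^I\qquad\text{for }i=r.\]

Suppose that the last term contains $S_\alpha V$. By Pieri's rule, its final tensor factor contains a Schur functor with $r$ rows, of which at most $\ell(\alpha)+1$ have length at least two. By Lemma \ref{lem:rows},
\[r\leq\tfrac14(\nu'+3r)+\ell(\alpha)+1+|I|.\]
This fails for all $\nu'\leq\nu$ once $r$ is large compared with $|I|$. For such $r$, the module $N^I_{\nu'}$ is negligible for $\nu'<\nu$, and up to negligible modules $N^I_\nu$ is an extension of $T^I_\nu$ by $T'^I_{\nu+3}$. In particular, $N^\emptyset_\nu$ is not negligible.

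\emph{Step 2: cancellation.} We claim that for new variables $v,v'$ and large $r$, the maps
\[m_v\colon N^I_\nu\to N_\nu^{I\cup\{v\}},\qquad\sigma_{vv'}\colon N^I_\nu\to N_\nu^{I\cup\{v,v'\}}\]
have negligible kernels.

Boundary connected sum at a second point of $\delta$ gives a left action on $\bE_V$ which commutes with the right action. By sliding one point to the other along $\delta$, the two actions of a homology class agree as maps of right modules. In particular $\sigma\zeta=0$ for every $\zeta\in N^I_\nu$. So $\zeta$ extends to a map of left modules $\bA/\sigma\to\bE^I_V\otimes L$. Using this extension we can multiply $\zeta$ on the left by homology classes of $\bA^\circ_{\Q v'}/\sigma$, $\bA^\bullet_{\Q v'}/\sigma$ and $\bA_{\Q v'}/\sigma$, compatibly with $\pi$ and $h$.

Let $f$ be $m_v$ or $\sigma_{vv'}$, let $\tilde f$ be its lift from Lemma \ref{lem:handle}, and suppose that $f\zeta=0$. Then $\tilde f\zeta\in\ker\pi_*$. So $\lambda\zeta$, respectively $m_{v'}\zeta$, lies in $h_*(\ker\pi_*)$.

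Up to homotopy, $\pi$ comes from a principal bundle for the connected group $\mathrm{SO}(2)\times\mathrm{SO}(n-2)$. So its fibre on chains has a finite filtration whose quotients are copies of $\bE^\bullet$ shifted up by some $q\geq1$. In turn $\bE^\bullet$ is an extension of $\bE$ by $\bE^{\{v\}}$. Hence, in the degree of $\tilde f\zeta$, the module $\ker\pi_*$ is built from subquotients of modules
\[N^{I'}_{\nu+2-3q}\quad\text{and}\quad N^{I'}_{\nu-3q},\qquad q\geq1,\quad I'\subset I\cup\{v,v'\}.\]
These are negligible by Step 1. This proves the claim for $m_v$, and then for $\sigma_{vv'}$.

\emph{Step 3: the contradiction.} Each element of $T$ or $T'$ is killed by a power of $\sigma_{pp}$, for a new variable $p$. By equivariance and \eqref{eq:veronese}, it is then killed by a product of classes $\sigma_{vv'}$ in distinct new variables. The $S_\alpha$-isotypic part of $T_\nu$ is generated by a finite-dimensional space of highest weight vectors which does not depend on $r$. So one such product kills it for all $r$. Let $I$ be its set of variables. In the same way, a further product kills the isotypic part of $T'^I_{\nu+3}$.

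Now take $r$ large. By Step 1, multiplication on $N_\nu^\emptyset$ by the two products together has negligible image. By Step 2 it has negligible kernel. So $N^\emptyset_\nu$ is negligible, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The weight zero part of Proposition \ref{prop:iso} is \eqref{eq:limit}. Consider the connecting maps
\[H_*(\bE_V[\lambda^{-1}]/\sigma)\longrightarrow H_{*-1}(\bE_V[\lambda^{-1}]/\sigma^k).\]
They vanish after inverting $\sigma_{pp}$, as $\sigma$ is then a non-zero-divisor. By Proposition \ref{prop:iso} and induction on $k$, their targets have no $\sigma_{pp}$-torsion. So they vanish.

Let $d\leq\frac45g$. By Theorem \ref{thm:periodic} and the five lemma, inverting $\lambda$ does not change $H_d(\E_{g+k,1}(M),\E_{g,1}(M))$. So this group is $\bigoplus_{j=1}^k\cP_{3d-2g-2j}(0)$. Its colimit over $k$ is $H_d(\Gamma,\E_{g,1}(M))$, by \cite[Theorem 1.4]{CRW}. \qed

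\section{Closed surfaces}

Write $\cK=\cK(M)$ and $\cB=\cB(M)$. We prove Theorem \ref{thm:closed} by showing that the relations of Lemma \ref{lem:heat} account for all of the relative cohomology of the scanning map.

We first count that cohomology. Let $n\geq7$, $\partial M\neq\emptyset$, $g\geq40$ and $d\leq\frac45g$. Then
\begin{equation}\label{eq:dim}
\dim H^d(\Gamma,\E_{g,1}(M))=\sum_{j\geq0}\dim\cB_{\mu-2j}\qquad\text{if }\mu=3d-2g-2\leq3n-17.
\end{equation}
Indeed, by Proposition \ref{prop:vanish}(iii) the left side is unchanged if $M$ is replaced by $M\times D^N$. Take $N$ large with $n+N$ odd. Then $H^*(\Gamma^{S^2})=\cK(M\times S^2)$ in the relevant degrees. On the generators $\kappa_\beta$ and $\kappa_{z\beta}$, the grading $3i-4w$ is the degree of $b_\beta$ and $a_\beta$ respectively. So \eqref{eq:dim} follows from Theorem \ref{thm:main}.

\subsection{Independence of the relations}

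The dual Hopf algebra $\cK^\vee$ is free on classes $y_\beta$ of degree $|\beta|-2$. Pairing with $\exp\kappa_\omega$ is the ring homomorphism
\[\phi\colon\cK^\vee\to\cB,\qquad y_\beta\mapsto\omega_\beta.\]
Let $U_\mu\subset\cK^\vee$ be spanned by the products $y'y''$, where $y'$ has degree at most $\mu$ and $y''$ is any monomial in those $y_{e^k}$ with $2k-2\leq\max(\mu,4)$. Then $U_\mu U_{\mu'}\subset U_{\mu+\mu'}$.

\begin{lemma}\label{lem:zero}
Let $f_0,f_1\in\Q[e]$ be not both zero. Then $f_0+f_1\rho$ vanishes at $e=0$ to order at most $k=\max(2\deg f_0,2\deg f_1+1)$.
\end{lemma}

\begin{proof}
The coefficients of $Z$ satisfy $6(j+1)Z_{j+1}=(6j+1)(6j+5)Z_j$. Equivalently, $\rho$ solves
\[R(y):=6e^2y'+y^2-(2e+1)y+e=0.\]
Suppose that $f=f_0+f_1\rho$ has order greater than $k$. Then $f_1\neq0$, and we put $y=-f_0/f_1=\rho-f/f_1$. The first expression for $y$ shows that $f_1^2R(y)$ is a polynomial of degree at most $k$. The second shows that it has order greater than $k$. So $R(y)=0$. Now $y$ is a power series without constant term, and the equation gives $y_1=1$ and $y_{j+1}\geq(6j-2)y_j$. A rational function cannot have such coefficients.
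\end{proof}

\begin{lemma}\label{lem:indep}
If $d\equiv\mu\bmod2$ and $d\geq2\mu-1$, then $\phi$ followed by projection maps the degree $d$ part of $U_\mu$ onto $\bigoplus_{j\geq0}\cB_{\mu-2j}$.
\end{lemma}

\begin{proof}
Put $l=\frac65y_{e^2}$, so that $\phi(l)$ has constant term $1$. It suffices to find, for each generator $\gamma$ of $\cB$ of degree $\mu$, a homogeneous $\zeta_\gamma\in U_\mu$ of degree at most $2\mu$ with $\phi(\zeta_\gamma)=\gamma+(\text{higher terms})$. Products of these with powers of $l$ then give every monomial as a leading term. We use induction on $\mu\geq2$. Let $d\in\{2\mu-1,2\mu\}$ have the parity of $\mu$.

Consider the elements $l^jy_\beta$ of degree $d$ for which $y_\beta$ has degree at most $\mu$ or $\beta=e^3$. We claim that their images span $\bigoplus_j\cB_{\mu-2j}$ modulo decomposables. Regard $\cK^\vee$ as the ring of polynomial functions of $\omega$. By \eqref{eq:omega}, a linear form on this quotient gives the functional
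\[c\cdot(\text{value at }e\log Z)+(\text{derivative there along }\dot\omega=\dot b+\rho\dot a),\]
where $\dot a$ and $\dot b$ involve only generators of degree at most $\mu$ and of the parity of $\mu$, and $c=0$ if $\mu$ is odd. Suppose that it kills our elements.

On polynomials of degree $d$, the derivative along $\rho-e$ is $3d$ times the value. So by changing $c$ we may add a multiple $c'(\rho-e)$ to $\dot\omega$, and we arrange that $\dot\omega_{e^2}=0$. If $d$ is even, evaluating on $l^{d/2}$ shows that the new $c$ is zero. So in either case $\dot\omega_\beta=0$ for all the $\beta$ above.

The coefficient of $\alpha$ in $\dot\omega$ has the form $f_0+f_1\rho$, where
\[|\alpha|+2\deg f_0\leq\tfrac13(\mu+6),\qquad|\alpha|+2\deg f_1\leq\tfrac13(\mu+4).\]
Let $k$ be as in Lemma \ref{lem:zero}. These inequalities give $|\alpha|+2k-2\leq\mu$ if $|\alpha|\geq2$, and $2k-2\leq\max(\mu,4)$ if $\alpha=1$. So $f_0+f_1\rho$ has order greater than $k$, and $f_0=f_1=0$. Hence $c'$, $\dot a$, $\dot b$ and $c$ all vanish, which proves the claim.

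We thus have $\zeta\in U_\mu$ with $\phi(\zeta)=\gamma$ modulo decomposables and higher terms. Remove the decomposable terms of degree at most $\mu$, in increasing order of degree, by subtracting products of a power of $l$ and at least two earlier $\zeta_{\gamma'}$. This introduces only decomposable terms, and yields $\zeta_\gamma$.
\end{proof}

For $d\leq\frac45g$, let $I^d\subset\cK^d$ be spanned by the elements $r$ of Lemma \ref{lem:heat} for the monomials of degree at most $\mu=3d-2g-2$. We have $d\geq2\mu$. So by Lemma \ref{lem:indep}, $\dim I^d$ is the right side of \eqref{eq:dim}, and every non-zero element of $I^d$ pairs non-trivially with $U_\mu$.

\subsection{Proof of Theorem \ref{thm:closed}}

Let $G=\Gr_2^+(TM)$, regarded as the zero section in $\cS$. Let $\E^\bullet$ be the space of closed surfaces in $M$ with a marked point. Let $\Gamma^\bullet$ be the space of pairs of a section in $\Gamma_c(\cS)_g$ and a point of $M$ which it maps into $G$. Scanning gives a map $\E^\bullet\to\Gamma^\bullet$ of fibrations over the simply-connected space $G$. On fibres it is, up to homotopy, the scanning map for surfaces with one boundary circle in the complement $M'$ of an open ball in $M$. So there is a spectral sequence
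\begin{equation}\label{eq:serre}
H^p(G)\otimes H^q(\Gamma,\E_{g,1}(M'))\Longrightarrow H^{p+q}(\Gamma^\bullet,\E^\bullet).
\end{equation}

The Thom isomorphism for $G\subset\cS$, followed by integration over $M$, defines $\pi_!\colon H^*(\Gamma^\bullet)\to H^{*-2}(\Gamma_c(\cS)_g)$. A scanned section is transverse to $G$ and the preimage of $G$ is the surface. So $\pi_!$ is compatible with fibre integration for $\E^\bullet\to\E_g(M)$. On both sides $\pi_!(e\cdot\pi^*\xi)=(2-2g)\xi$. Hence, on cohomology, the scanning map for closed surfaces is a retract of the map for $\E^\bullet\to\Gamma^\bullet$.

For (iii), both $G$ and $M'$ have homology only in even degrees. By \eqref{eq:words}, so does the space $\Gamma^{S^2}$ for $M'$. By Theorem \ref{thm:main} and \eqref{eq:serre}, $H^d(\Gamma^\bullet,\E^\bullet)=0$ for odd $d\leq\frac45g$. This proves (iii).

For (ii), let $n\geq9$, $d\leq\frac45g$ and $3d-2g-2\leq n-5$. It suffices to show that $H^d(\Gamma^\bullet,\E^\bullet)\to H^d(\Gamma^\bullet)$ is injective. Put $R=H^*(M)[e]$. In degrees at most $n-3$ we have $H^*(G)=R$ and $H^*(M')=H^*(M)$. So \eqref{eq:dim} and \eqref{eq:serre} give
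\[\dim H^d(\Gamma^\bullet,\E^\bullet)\leq\sum_p\dim R^p\cdot\dim I^{d-p}.\]
By Lemma \ref{lem:heat}, the products $\beta\tilde r\in R\otimes\cK$, with $\beta\in R^p$ and $r\in I^{d-p}$ running over bases, vanish on $\E^\bullet$. It remains to show that they are linearly independent in $H^d(\Gamma^\bullet)$.

The map $H_*(\Gamma^\bullet)\to(R\otimes\cK)^\vee$ is onto in degrees at most $n-5$. To see this, compare $\Gamma^\bullet\to G$ with the trivial fibration over $M\times B\mathrm{SO}(2)$ whose fibre is the product of rational Eilenberg--MacLane spaces classifying the $\kappa_\beta$. The map of bases is $(n-2)$-connected. The map of fibres is homologically $(n-5)$-connected, by Propositions \ref{prop:scan} and \ref{prop:emb} and the theorem of Cohen and Madsen.

The same argument applies to the complement of a ball in $M$. So these homology classes can be represented by families which are at infinity on a fixed ball. We may then insert any family of compactly supported sections over that ball, and the $\kappa_\beta$ add. Since $n-5\geq4$, such families realise all monomials in the $y_{e^k}$ with $2k-2\leq\max(n-5,4)$. Hence the image of $H_*(\Gamma^\bullet)$ contains $(R^p)^\vee\otimes U_\mu$ whenever $p+\mu\leq n-5$.

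In a non-trivial combination of the $\beta\tilde r$, the component of lowest degree $p$ in $R$ is a non-zero element of $R^p\otimes I^{d-p}$. It pairs non-trivially with $(R^p)^\vee\otimes U_\mu$ for $\mu=3(d-p)-2g-2\leq n-5-3p$. So the combination is non-zero in $H^d(\Gamma^\bullet)$, which proves (ii).

For (i), put $k=\lfloor g/3\rfloor$. If $d\leq2k+1$, then $3d-2g-2$ is negative or equal to $1$. Since $\cB_1=0$, \eqref{eq:dim} and \eqref{eq:serre} show that the scanning map is surjective on $H_d$. It is injective by (ii).

Finally, by Morita \cite{Mo2} and Ionel \cite{I}, the tautological ring of the moduli space of genus $g$ curves is generated by $\kappa_{e^2},\dots,\kappa_{e^{k+1}}$. So some non-zero $r\in\cK^{2k+2}$ vanishes on all bundles of closed surfaces of genus $g$. By \eqref{eq:dim} for $M\times D^N$ with $N$ large, $I^{2k+2}$ is the whole kernel of $\cK^{2k+2}\to H^{2k+2}(\cM^M_{g,1})$. Thus $r\in I^{2k+2}$, and $r$ pairs non-trivially with $U_4$. By the above, $r$ is non-zero on $\Gamma^\bullet$ and hence on $\Gamma_c(\cS)_g$. As it vanishes on $\E_g(M)$, the scanning map is not surjective on $H_{2k+2}$. \qed

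\end{document}
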